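\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\Prob}{\mathop{\rm Prob}}
\begin{document}

\begin{center}
{\Large Thermal phase transition in the instanton medium:\\ existence, order and crossover}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how the thermal transition depends on the number of flavors and on the quark masses in a three-dimensional instanton medium with Gaussian zero-mode overlaps and the full quark determinant. When the number of instanton positions per cell is large but finite, one explicit inequality for the masses separates two regions. In one of them we prove a first order transition. In the other, for positive masses, we prove that the free energy is analytic at all fugacities. For three or more massless flavors and overlaps of finite range, the density jumps and the condensate vanishes at the same point, and the $|\lambda|$ term in the Dirac spectral density does not survive the condensate. No mean field approximation is made. The results concern the instanton model, not $QCD$ itself.
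\end{abstract}

\section{Introduction.}

Cold matter with massless quarks has a chiral condensate, and hot matter has none. What happens in between depends on the number $N$ of light flavors and on their masses. The picture drawn in Smilga's lecture \cite{Sm} can be put in four statements.
\begin{enumerate}
\item One flavor gives no transition.
\item With $N\ge2$ massless flavors there is a transition. It should be continuous for $N=2$ and of first order for $N\ge3$ \cite{PW}.
\item The first order transition survives small masses. Larger masses turn it into a crossover, as happens at the physical point \cite{Col}.
\item The mechanism is the breakup of a connected instanton liquid into molecules. For $N\ge3$ there might be two transitions, if the $|\lambda|$ term in the Dirac spectral density \cite{SS} disappears at a different point than the condensate.
\end{enumerate}
These statements rested on Landau-type arguments and on simulations.

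The crossover at physical masses has since been established numerically \cite{Aoki}. The three-flavor first order region has not been seen in the continuum limit \cite{CPS}. It has been suggested that fluctuations, or a different form of the anomalous interaction, may remove it \cite{Fej}.

The instanton medium itself has been simulated \cite{SchS,Kov}. The closest analytic work is that of Sano, Fujii and Ohtani \cite{SFO}. They added a fluctuating instanton number to the random matrix model \cite{SV} and found the expected dependence on $N$ and on the masses. Their model has no space, so a saddle point solves it. Spatially coupled chiral random matrices were used in \cite{TI} to study level correlations. Rigorous results on long-range order exist for strongly coupled staggered quarks and related dimer systems \cite{SalS}. We know of no proof of the order of the transition, or of a crossover, for an instanton medium with local interactions in three dimensions.

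We give such proofs here, for a model whose single cell is the topological sector of the model of \cite{SFO}. We obtain the first three statements, except for continuity at $N=2$. For the fourth, we show that the clusters are finite and the $|\lambda|$ term is absent as soon as the density has jumped down.

The general tools are known: infrared bounds \cite{FSS}, chessboard estimates \cite{FILS}, and the forbidden gap argument \cite{KS}. Three features of the problem let us use them. The quark determinants bosonize to a positive weight. This weight is the squared modulus of a holomorphic function, which gives a sharp comparison with a single cell. Finally, removing an instanton bounds the moments of the quark propagator uniformly in the mass.

\section{The medium and its effective lagrangian.}

A thermal instanton fills the time circle, so the medium is three-dimensional. Divide space into cells $x$ forming a torus of side $L\in4\mathbb Z$ and volume $V=L^3$. Each cell has $K$ slots for instantons and $K$ for antiinstantons, and a slot holds at most one object. For a set $X$ of occupied slots, let $D_X$ be the Dirac operator in the basis of zero modes. The partition function is
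\be\label{Z}
Z=\sum_X z^{|X|}\,\E\prod_{f=1}^N\det(D_X+m_f),\qquad
D_X=\begin{pmatrix}0&W_X\\-W_X^\dagger&0\end{pmatrix},\qquad m_f\ge0 .
\ee
The overlaps $W_{ik}$ are independent centered complex Gaussian variables. For slots in cells $x$ and $y$, $\E|W_{ik}|^2=J_{xy}/K$. With $\Delta$ the lattice Laplacian, we allow two kernels:
\[
\text{(a)}\quad J=1+j\Delta,\quad 0<j<\tfrac1{12};\qquad\qquad
\text{(b)}\quad J=(1-j\Delta)^{-1},\quad j>0 .
\]
The first has finite range and the second decays exponentially. Both have $J_{xy}\ge0$, unit row sums and $0<\hat J(k)\le1$. Their nearest-neighbor entries are at least some $j_1>0$ independent of $L$.

Heating lowers the fugacity $z$. It also weakens the overlaps, but $W\to\kappa W$ is equivalent to $z\to\kappa^Nz$, $m_f\to m_f/\kappa$. So we use $z$ as the thermometer.

Let $P=\lim V^{-1}\ln Z$. The limit is taken along any subsequence of volumes on which it exists for all $z$ and $m_f$; we show below that there is one. The fraction of occupied slots and, for equal masses, the chiral condensate are
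\[
\rho=\frac{z}{2K}\frac{\partial P}{\partial z},\qquad
\Sigma=\lim_{m\downarrow0}\frac{P(m)-P(0)}{2KNm}.
\]
Since $P$ is convex in $\ln z$, $\rho$ is nondecreasing and has one-sided values $\rho(z\pm)$. The dependence on flavors and masses is governed by
\be\label{F}
F(r)=\sum_{f=1}^N\Big(1-\frac{m_f}{\sqrt{m_f^2+4r}}\Big)-\frac2{1-r},\qquad 0<r<1 .
\ee

\medskip\noindent{\bf Theorem 1.} {\it Fix $N$, the kernel and the masses, and let $K$ be large enough.

(i) If $F(r)>0$ for some $r$, then $\rho$ jumps at a point $z_c$. As $K\to\infty$, $z_c\to z_*$ and $\rho(z_c\pm)\to r_\pm$, where $z_*$ and $r_-<r_+$ are given by the Maxwell construction of Section 2.2.

(ii) If all $m_f>0$ and $F<0$ on $(0,1)$, then $P$ is analytic in $z$ and in the masses at every $z>0$.}

\medskip\noindent{\bf Theorem 2.} {\it Let $N\ge2$, with massless quarks and any $K$. Then $\Sigma=0$ if $(N-1)!\,z^2<1$. For all $z$,
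\be\label{LRO}
\Sigma^2\ge\frac1{2N^3}\Big(\rho(z-)-\frac{NI}K\Big),\qquad
I=\int\frac{d^3k}{(2\pi)^3}\frac{\hat J}{1-\hat J}<\infty .
\ee
In particular, a chiral transition exists whenever $K>NI$.}

\medskip\noindent{\bf Theorem 3.} {\it Let $N\ge3$, with massless quarks, kernel (a) and $K$ large enough. Let $z_c$ be the point of Theorem 1. For $z>z_c$, $\Sigma$ exceeds a positive constant depending only on $N$. For $z<z_c$:

(i) $\Sigma=0$;

(ii) as $L\to\infty$, a given cell belongs to a connected cluster of more than $k$ nonempty cells with probability at most $\exp(-k^{1/3})$;

(iii) the mean number $\nu(\lambda)$ per cell of Dirac eigenvalues of modulus at most $\lambda$ is $O(\lambda^{2N}|\ln\lambda|^A)$ as $\lambda\to0$, with $A=A(N)$.}

\medskip
Below, $c$ and $C$ are positive constants independent of $L$. They are also independent of $K$ unless we say otherwise.

\subsection{Bosonization.}

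Write the determinants as integrals over Grassmann variables $\chi_{if}$. The average over $W_{ik}$ produces the factor
\[
\exp\Big\{\frac{J_{xy}}K\sum_{fg}(\bar\chi_{if}\chi_{ig})(\bar\chi_{kg}\chi_{kf})\Big\}.
\]
Now let $\Phi_x$ be an $N\times N$ centered circular Gaussian field, with independent matrix entries of covariance $J_{xy}/K$. Let $M={\rm diag}(m_f)$. The same factor arises if instantons in cell $x$ are given the mass matrix $M+\Phi_x$, antiinstantons are given $M+\Phi_x^\dagger$, and we average over $\Phi$.

So a configuration with $n_x^+$ instantons and $n_x^-$ antiinstantons in cell $x$ has the weight $z^{|X|}\E\prod_xd_x^{\,n_x^+}\bar d_x^{\,n_x^-}$, where $d_x=\det(M+\Phi_x)$. Summing over the slots gives
\be\label{HS}
Z=\E\prod_xw(\Phi_x),\qquad w(\Phi)=|1+z\det(M+\Phi)|^{2K}.
\ee
This is a linear sigma model with the real action $K[(\Phi,B\Phi)+\sum_xU(\Phi_x)]$, where
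\be\label{U}
B=J^{-1}-1\ge0,\qquad U(\Phi)=\tr\Phi^\dagger\Phi-2\ln|1+z\det(M+\Phi)| .
\ee
The operator $B$ annihilates constants. Shifting $\Phi$ by $M$, and writing $\Phi_{\rm av}=V^{-1}\sum_x\Phi_x$, we find
\be\label{shift}
Z(M)=Z(0)\,e^{-KV\tr M^2}\,\big\langle e^{2KV\re\tr M\Phi_{\rm av}}\big\rangle_{M=0}.
\ee
Thus $V^{-1}\ln Z+K\tr M^2$ is convex in the masses. It is Lipschitz in $\ln z$, and it is locally bounded by Lemma 1 below. This gives a locally uniformly convergent subsequence, and the existence of the limit defining $\Sigma$.

The Gaussian measure is reflection positive with respect to planes between cells. For (b) its action is a nearest-neighbor ferromagnetic one. For (a) the covariance $J_{x,\theta y}$ between a half-torus and its mirror image is a nonnegative diagonal matrix, which is the Gaussian criterion \cite{GJ}.

We therefore have the {\it chessboard estimate} \cite{FILS}. Tile the torus by $b$ equal boxes, an even number in each direction. Let $G_1,\dots,G_b$ be real functions of the field in one box, with all moments finite. Let $\theta_\alpha$ carry a function to box $\alpha$ by successive reflections. Then
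\be\label{chess}
\Big|\E\prod_\alpha\theta_\alpha G_\alpha\Big|\le\prod_\alpha\Big(\E\prod_\beta\theta_\beta G_\alpha\Big)^{1/b}.
\ee

Restricting $n_x=n_x^++n_x^-$ to a set $A_x$ replaces $w(\Phi_x)$ in (\ref{HS}) by another function of $\Phi_x$. This function is real, since the restriction is symmetric in $n_x^\pm$. Hence (\ref{chess}) applies to events defined by the $n_x$. We call the restricted partition function $Z[A]$.

\subsection{Comparison with a single cell.}

Let $\xi$ be an $N\times N$ matrix of standard complex Gaussian variables, and put
\[
a_n(\gamma)=\binom{2K}nz^n\,\E\big|\det(M+\sqrt{\gamma/K}\,\xi)\big|^n .
\]
With $H(r)=-r\ln r-(1-r)\ln(1-r)$, define
\be\label{phi}
\varphi_\gamma(r)=2H(r)+2r\ln z+\max_{s_f\ge0}\sum_f\big[2r\ln(m_f+s_f)-s_f^2/\gamma\big].
\ee
Write $\varphi=\varphi_1$ and $p(z)=\max_{0\le r\le1}\varphi(r)$.

\medskip\noindent{\bf Lemma 1.} {\it Suppose $J\le{\rm diag}(\gamma_x)$ as a quadratic form on the cells with $A_x\ne\{0\}$. Then
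\be\label{comp}
Z[A]\le\prod_x\sum_{n\in A_x}a_n(\gamma_x),\qquad
a_n(\gamma)\le CK^{N^2}e^{K\varphi_\gamma(n/2K)},
\ee
with $C$ uniform for $\gamma$ in compact subsets of $(0,\infty)$. Moreover, $Z\ge e^{KVp}$.}

\medskip\noindent{\it Proof.} We have $Z[A]\le\sum_{n_x\in A_x}\prod_x\binom{2K}{n_x}z^{n_x}\,\E|h(\Phi)|$, where $h=\prod_xd_x^{n_x}$ is holomorphic. Let $\Phi'$ be an independent circular Gaussian field of covariance $({\rm diag}\,\gamma-J)/K$. The mean value property gives $|h(\Phi)|\le\E'|h(\Phi+\Phi')|$. The field $\Phi+\Phi'$ is independent from cell to cell, and the first bound follows.

For the second, use $\binom{2K}n\le e^{2KH(r)}$ with $r=n/2K$. Hadamard's inequality gives $|\det(M+\Phi)|\le\prod_f(m_f+s_f)$, where $s_f$ is the norm of row $f$ of $\Phi$. The Gaussian integrand is then at most the $K$-th power of $\prod_f(m_f+s_f)^{2r}e^{-s_f^2/\gamma}$. Bound $K-1$ of these factors by their maximum, which is at least $e^{-N/\gamma}$, and integrate the remaining one.

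For the lower bound, maximize over $r$ first:
\[
p=\max_{s_f\ge0}\Big\{2\ln\Big[1+z\prod_f(m_f+s_f)\Big]-\sum_fs_f^2\Big\}.
\]
Let $S={\rm diag}(s_f)$ be a maximizer. Shifting $\Phi$ by $S$ gives $Z=e^{-KV\tr S^2}\E|h|^2$, now with the entire function
\[
h=\prod_xe^{-K\tr S\Phi_x}[1+z\det(M+S+\Phi_x)]^K .
\]
Finally, $\E|h|^2\ge|\E h|^2=|h(0)|^2$. \hfill$\square$

\medskip
In particular, $P/K\to p$ as $K\to\infty$.

At $\gamma=1$ the maximum in (\ref{phi}) lies at $s_f(m_f+s_f)=r$. Put $t_f(r)=m_f+s_f=\frac12\big(m_f+\sqrt{m_f^2+4r}\big)$. Differentiation gives
\be\label{zr}
\varphi'(r)=2\ln\frac z{z(r)},\qquad z(r)=\frac r{(1-r)\prod_ft_f(r)},\qquad\varphi''(r)=\frac{F(r)}r .
\ee
The function $F$ is strictly concave, so it is positive on at most one interval.

If there is no such interval, $\varphi$ has a unique maximizer $r_0(z)$, continuous in $z$. If there is one, $\varphi$ is convex on it and strictly concave elsewhere. Since $z$ enters $\varphi$ through a term linear in $r$, there is then exactly one $z_*$ at which $\varphi$ has two maximizers $r_-<r_+$. For other $z$ the maximizer $r_0(z)$ is unique, and $r_0(z_*\pm)=r_\pm$.

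In both cases, convexity of $P$ in $\ln z$ yields
\be\label{rholim}
\rho(z\pm)\to r_0(z)\qquad(K\to\infty,\ z\ne z_*).
\ee
This alone does not prove a transition. At finite $K$, the density could still cross from $r_-$ to $r_+$ smoothly in a narrow range of $z$.

\section{Massless quarks: restoration and breaking of the symmetry.}

This section proves Theorem 2. We take all masses equal to $m$.

\subsection{Dilute medium.}

Let $m>0$. For an occupied slot $i$, the diagonal element of the propagator is
\[
g_i=\frac{\det(D_{X\setminus i}+m)}{\det(D_X+m)}=\frac1{m+\alpha_i},\qquad
\alpha_i=v\,\frac m{m^2+W^\dagger W}\,v^\dagger\ge0 .
\]
Here $v$ is the row of overlaps of the instanton $i$, and $W$ refers to $X\setminus i$. Antiinstantons are treated in the same way. The moments $\mu_k=\langle g_i^k\,1_{i\in X}\rangle$ do not depend on the slot, and $V^{-1}\partial_m\ln Z=2KN\mu_1$.

Removing the object $i$ changes the weight by the factor $g_i^N/z$. Therefore
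\be\label{mecke}
\mu_k=z\,\big\langle1_{i\notin X}\,(m+\alpha_i)^{N-k}\big\rangle,\qquad1\le k\le N .
\ee
When $i\notin X$, the row $v$ has its original Gaussian law. Given everything else, $\alpha_i$ is then a sum of exponential variables with total mean $\sum_{i'}(J_{xy}/K)g_{i'}$. The sum runs over occupied slots of the opposite charge, so its coefficients add up to at most 1. The Minkowski and Jensen inequalities give $\langle1_{i\notin X}\alpha_i^k\rangle\le k!\,\mu_k$. Thus
\be\label{mom}
\mu_N\le z,\qquad\mu_{N-1}\le z(m+\mu_1),\qquad
\mu_1\le z\Big[m+\big((N-1)!\,\mu_{N-1}\big)^{\frac1{N-1}}\Big]^{N-1}.
\ee
The first inequality shows that $\sigma=\limsup_{m\to0}\sup_L\mu_1$ is finite. The other two give $\sigma\le(N-1)!\,z^2\sigma$. So $\sigma=0$, and hence $\Sigma=0$, when $(N-1)!\,z^2<1$.

\subsection{Dense medium.}

Set $m=0$. For arbitrary matrices $h_x$, apply (\ref{chess}) to the one-cell functions
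\[
w(\Phi+h_x)\exp\{-2K\re\tr h_x^\dagger\Phi-K\tr h_x^\dagger h_x\}.
\]
After the shift $\Phi\to\Phi-h$, the mean of their product is
\[
Z\,\big\langle\exp\{2K\re(h,B\Phi)-K(h,Bh)\}\big\rangle .
\]
It equals $Z$ for constant $h$. By (\ref{chess}) it is therefore at most $Z$ for every $h$. Expand to second order, and add the resulting inequalities for $h$ and $ih$. This gives $\langle|(h,B\Phi)|^2\rangle\le(h,Bh)/K$. For the normalized Fourier modes,
\be\label{IR}
\langle|\Phi_k^{fg}|^2\rangle\le\frac{\hat J(k)}{K(1-\hat J(k))},\qquad k\ne0 .
\ee

Rescaling $\Phi$ by $\kappa$ in $w$ is the same as multiplying $z$ by $\kappa^N$. Differentiating at $\kappa=1$ gives the sum rule
\[
K\langle(\Phi,J^{-1}\Phi)\rangle=N^2V+\tfrac N2\langle|X|\rangle .
\]
Subtract the modes $k\ne0$, using (\ref{IR}). Since $\liminf\langle|X|\rangle/2KV\ge\rho(z-)$, we obtain
\[
\liminf_L\,\langle\tr\Phi_{\rm av}^\dagger\Phi_{\rm av}\rangle\ge N\big(\rho(z-)-NI/K\big).
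\]

Let $Y=\re\Phi_{\rm av}^{11}$. For $N\ge2$, invariance under $SU(N)\times SU(N)$ makes $Y$ symmetric and gives $\langle Y^2\rangle=\langle\tr\Phi_{\rm av}^\dagger\Phi_{\rm av}\rangle/2N^2$. Each determinant in (\ref{Z}) increases with its mass, and $\cosh\sqrt u$ is convex in $u$. By (\ref{shift}),
\[
Z(m,\dots,m)\ge Z(m,0,\dots,0)\ge Z(0)\,e^{-KVm^2}\cosh\big(2KVm\langle Y^2\rangle^{1/2}\big).
\]
Taking $L\to\infty$ and then $m\to0$ proves (\ref{LRO}).

Finally, $P\ge Kp\ge K(2\ln z-N)$ forces $\rho\to1$ as $z\to\infty$. So $\Sigma>0$ at large $z$ if $K>NI$. \hfill$\square$

\medskip
The bound (\ref{LRO}) is a quantitative form of the overlap criterion. The symmetry is broken once a cell contains, on average, more than $NI$ instantons.

\section{Order of the transition. Massive quarks.}

The heuristic reason for a jump is simple. Near $z_*$ a cell prefers one of the two densities $r_\pm$, and a wall between the two kinds of cells costs a free energy of order $K$. The whole volume must then choose one of them. We now make this precise.

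\subsection{Walls.}

We use the Peierls argument in the following form. Give the cells two colors, in a random way, and call a bond {\it mixed} if its ends differ.

\medskip\noindent{\bf Lemma 2.} {\it For every $\delta>0$ there is $\eta>0$ with the following property. Suppose that, for every set $E$ of bonds, all bonds of $E$ are mixed with probability at most $\eta^{|E|}$. Then, with probability tending to 1 as $L\to\infty$, one color (the sea) covers at least $(1-\delta)V$ cells. The probability that a given cell lies in a cluster of the other color with more than $k$ cells is at most $\exp(-k^{1/3})+o(1)$.}

\medskip\noindent{\it Proof.} A contour is a connected component of the plaquettes dual to mixed bonds. At most $C^\ell$ contours of size $\ell$ contain a given plaquette. For small $\eta$, contours larger than $\ln^2L$ are therefore absent with probability tending to 1.

In that case each contour is a closed surface in a small box and has a well-defined interior. The cells lying in no interior all have the same color, which we call the sea. A cell is enclosed by a contour of size at least $\ell_0$ with probability at most $\sum_{\ell\ge\ell_0}(C\eta)^\ell$. A cluster of the other color lies inside one contour, whose interior has at most $\ell^3$ cells. This proves the last claim.

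Choose $\eta$ so that the sum over all $\ell$ is below $\delta/2$, and let $\zeta$ be the fraction of enclosed cells. Cells at mutual distances above $4\ln^2L$ are enclosed by disjoint contours. Hence $\langle\zeta^n\rangle\le(\delta/2)^n+o(1)$ for every fixed $n$. It follows that $\limsup_L\Prob(\zeta>\delta)\le2^{-n}$ for all $n$. \hfill$\square$

\medskip
We also use two elementary facts.
\begin{enumerate}
\item Suppose that all cells of any set $\cal S$ have some property with probability at most $\eta^{|{\cal S}|}$, where $e\eta<\delta$. Then at most $\delta V$ cells have it, with probability tending to 1. This follows from a union bound.
\item With probability tending to 1, $|X|/2KV$ lies within any fixed distance of the interval $[\rho(z-),\rho(z+)]$. This follows from the exponential Chebyshev inequality and the convergence of $V^{-1}\ln Z$.
\end{enumerate}

\subsection{The jump.}

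We prove Theorem 1(i). Let $\bar r=(r_-+r_+)/2$. Call a cell {\it thin} if $n_x/2K<\bar r$, and {\it dense} otherwise.

Take as a box two adjacent cells, one thin and one dense. Reflections spread this event into alternating thin and dense layers of thickness two. In this pattern every cell has exactly one neighbor of the other kind. For $0<\tau<1$, bound the corresponding terms of the quadratic form $J$ by
\[
2j_1|u||u'|\le j_1(|u|^2/\tau+\tau|u'|^2),
\]
with $u$ in the thin cell. What remains of $J$ has nonnegative entries and row sums $1-j_1$. So $J\le{\rm diag}(\gamma_x)$, with
\[
\gamma_{\rm thin}=1-j_1+j_1/\tau,\qquad\gamma_{\rm dense}=1-j_1+j_1\tau .
\]
By Lemma 1, the chessboard factor for one box is at most $CK^Ce^{K\Gamma}$, where
\[
\Gamma(z,\tau)=\max_{r\le\bar r}\varphi_{\gamma_{\rm thin}}(r)+\max_{r\ge\bar r}\varphi_{\gamma_{\rm dense}}(r)-2p(z).
\]

At $z=z_*$ and $\tau=1$ we have $\Gamma=0$, and the two maxima are attained only at $r_-$ and $r_+$. Also $\partial_\gamma\varphi_\gamma|_{\gamma=1}=\sum_fs_f(r)^2$, which is strictly increasing in $r$. Therefore
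\be\label{wall}
\partial_\tau\Gamma(z_*,1)=j_1\sum_f\big[s_f(r_+)^2-s_f(r_-)^2\big]>0 .
\ee
Fix $\tau$ slightly below 1. Then $\Gamma\le-c$ for all $z$ near $z_*$.

Bonds fall into six classes according to direction and parity, and each class tiles the torus by boxes. Any set $E$ has at least $|E|/6$ bonds in one class. A mixed bond has two possible orders of its ends. So the hypothesis of Lemma 2 holds with $\eta=(2CK^Ce^{-cK})^{1/6}$, which tends to zero.

Now fix $\epsilon<(r_+-r_-)/8$. Call a cell {\it stray} if $n_x/2K$ is farther than $\epsilon$ from both $r_\pm$. For $z$ in a small enough interval $\cal I$ around $z_*$, we have $\varphi\le p-c$ at all such densities. By Lemma 1 with $\gamma=1$, the chessboard factor of a stray cell is at most $CK^Ce^{-cK}$.

For large $K$, with probability tending to 1, all but $2\epsilon V$ cells thus belong to the sea and are not stray. Then $|X|/2KV$ is within $3\epsilon$ of $r_-$ or of $r_+$. The same holds for $\rho(z)$ at every point of $\cal I$ where $\rho$ is continuous.

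By (\ref{rholim}), $\rho$ is near $r_-$ at a fixed point of $\cal I$ just below $z_*$, and near $r_+$ at one just above. Being monotone, it jumps across the gap at a single point $z_c$. Since $\epsilon$ and $\cal I$ can be taken arbitrarily small, the stated limits follow. \hfill$\square$

\subsection{The crossover.}

We prove Theorem 1(ii). Here the potential has a single well, and we expand around it.

{\it The well.} Let $\Psi=M+\Phi$. Let $\Psi_f$ be its rows, $t_f$ their norms, and $e_f$ the unit vectors. We have
\[
\tr\Phi^\dagger\Phi=\sum_f\Big[(t_f-m_f)^2+\frac{m_f}{t_f}\|\Psi_f-t_fe_f\|^2\Big],\qquad|\det\Psi|\le\prod_ft_f .
\]
Consequently,
\be\label{well}
U\ge u(t)+\sum_f\frac{m_f}{t_f}\|\Psi_f-t_fe_f\|^2,\qquad
u(t)=\sum_f(t_f-m_f)^2-2\ln\Big(1+z\prod_ft_f\Big),
\ee
with equality for positive diagonal $\Psi$.

Since $m_f>0$, the minimum of $u$ is not on the boundary $t_f=0$. Its critical points are $t_f=t_f(r)$ with $z(r)=z$. By (\ref{zr}), the condition $F<0$ makes $z(r)$ strictly increasing, so there is exactly one critical point. In the variables $\ln t_f$ the Hessian there is
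\[
2t_f\sqrt{m_f^2+4r}\;\delta_{fg}-2r(1-r).
\]
It is positive exactly when $r(1-r)\sum_f\big(t_f\sqrt{m_f^2+4r}\big)^{-1}<1$, which is the condition $F(r)<0$.

After adding the constant $2\ln(1+z)$ to $u$, this analysis extends to the compact range $0\le z\le\infty$. With (\ref{well}) and the quadratic growth of $U$, it gives
\be\label{grow}
U(\Phi)-U(S)\ge c\,|\Phi-S|^2,\qquad S={\rm diag}\big(t_f(r)-m_f\big),
\ee
where $0<c\le1$ is independent of $z$. All constants below are also uniform in $z$.

{\it The perturbation.} Put $\Phi=S+\phi/\sqrt K$ and ${\cal V}(\phi)=K[U(\Phi)-U(S)]$, and regard $\phi$ as a real vector. Let $Q\ge c|\phi|^2$ be the quadratic Taylor term of $\cal V$. It does not depend on $K$. Up to a constant factor,
\[
Z=\E_\Omega\prod_x[1+f(\phi_x)],\qquad f=e^{Q-{\cal V}}-1 .
\]
The average is Gaussian, with covariance $\Omega=\frac12(B+Q)^{-1}\le\frac12Q^{-1}$. The symbol of $\Omega$ is smooth, so $\sum_y\|\Omega_{xy}\|\le C$.

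The function $f$ is entire. We claim that, for complex shifts $\omega$ in the unit polydisc,
\be\label{fb}
|f(\phi+\omega)|\le\epsilon_K\,e^{Q(\phi)-c|\phi|^2/2},\qquad\epsilon_K\to0 .
\ee
Indeed, $e^{-{\cal V}}=|h(\phi)|^2e^{-|\phi|^2}$, where $h$ is holomorphic in the complex matrix $\phi$. By (\ref{grow}), $|h|^2\le e^{(1-c)|\phi|^2}$. A bounded complex shift moves the arguments of $h$ and $\bar h$ by bounded amounts, so it changes the exponent of this bound by $O(1+|\phi|)$. Hence the left side of (\ref{fb}), divided by the exponential on the right, is at most $Ce^{-c|\phi|^2/8}$. On bounded sets, $Q-{\cal V}=O(K^{-1/2})$. These two facts give (\ref{fb}).

{\it The expansion.} Expand the product and apply the forest formula \cite{BK}. It expresses $Z$ as a sum over families of disjoint sets $\Lambda$ of cells, each with the activity
\[
\zeta(\Lambda)=\sum_T\int ds\;\E_{\Omega(s)}\prod_{xy\in T}(\partial_x\cdot\Omega_{xy}\partial_y)\prod_{x\in\Lambda}f(\phi_x).
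\]
Here $T$ runs over trees on $\Lambda$, and $s\in[0,1]^T$. The covariance $\Omega(s)$ is obtained by multiplying each block $\Omega_{xy}$ by the $xy$ entry of a positive semidefinite matrix with unit diagonal.

By Schur's product theorem, $\Omega(s)\le\frac12Q^{-1}$. The mean of a convex function increases with the covariance, so the mean of $\prod_{x\in\Lambda}e^{Q-c|\phi_x|^2/2}$ is at most $C^{|\Lambda|}$. Cauchy's estimate and (\ref{fb}) then give
\[
|\zeta(\Lambda)|\le(C\epsilon_K)^{|\Lambda|}\sum_T\prod_{xy\in T}\|\Omega_{xy}\|\prod_xq_x!\,,
\]
where $q_x$ is the degree of $x$ in $T$. There are $(n-2)!/\prod(q_x-1)!$ trees on $n$ labeled points with given degrees. So the sum of $|\zeta(\Lambda)|$ over sets of size $n$ containing a given cell is at most $(C\epsilon_K)^n$.

For large $K$ we therefore have $\sum_{\Lambda\ni x}|\zeta(\Lambda)|e^{|\Lambda|}\le1$. Under this condition the sum over families does not vanish, and its logarithm is $O(V)$ \cite{KP}.

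Finally, fix such a $K$, keep $S$ and $Q$ fixed, and move $z$ and the masses into a small complex neighborhood. The function $e^{-{\cal V}}$ is a polynomial in these parameters. Its coefficients are bounded by $e^{-|\phi|^2+O(1+|\phi|)}$, with constants depending on $K$. So (\ref{fb}) persists with $2\epsilon_K$, in a neighborhood independent of $L$. There $V^{-1}\ln Z$ is analytic and uniformly bounded, and Vitali's theorem completes the proof. \hfill$\square$

\section{Clusters and small eigenvalues.}

We now prove Theorem 3. For $N\ge3$ massless flavors,
\[
\varphi(r)=(N-2)\,r\ln r-2(1-r)\ln(1-r)+r(2\ln z-N),
\]
and $F=N-2/(1-r)$ is positive near $r=0$. Thus $r_-=0$, and $r_+$ and $z_*$ are determined by
\be\label{rstar}
Nr_+=-2\ln(1-r_+),\qquad z_*=\frac{r_+^{1-N/2}}{1-r_+}.
\ee
For $N=3$ this gives $r_+\approx0.583$ and $z_*\approx3.14$.

For $z>z_c$ and large $K$, we have $\rho\ge r_+/2$. Then (\ref{LRO}) gives $\Sigma^2\ge r_+/8N^3$.

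It remains to treat $z<z_c$. A small density does not by itself restore the symmetry. The point is that, for $N\ge3$, most cells are completely {\it empty}.

\subsection{The empty sea.}

Color the cells as empty or nonempty, and spread a mixed bond into layers as before. On the nonempty layers, $J\le1-j$. Since $Z\ge1$, the chessboard factor of this event is at most $b_1$ below. The factor for a cell with $1\le n_x\le Kr_+$ is at most $b_2$:
\[
b_1=\sum_{n\ge1}a_n(1-j),\qquad b_2=\sum_{1\le n\le Kr_+}a_n(1).
\]

At $m=0$ the moments of a Gaussian determinant are explicit, and Stirling's formula gives
\be\label{an}
a_n(\gamma)=\binom{2K}nz^n\Big(\frac\gamma K\Big)^{Nn/2}\prod_{l=1}^N\frac{\Gamma(l+n/2)}{\Gamma(l)}
\le C(1+n)^{N^2}e^{K\varphi_\gamma(n/2K)} .
\ee
Here $\Gamma$ is Euler's function, and $\varphi_\gamma$ is $\varphi$ with $z$ replaced by $\gamma^{N/2}z$.

Choose $z_1>z_*$ so close to $z_*$ that two conditions hold. First, $(1-j)^{N/2}z_1<z_*$. Second, at $z=z_1$ we have $\varphi(r)\le-cr$ for $0<r\le r_+/2$. The latter is possible because, at $z_*$, $\varphi(r)/r$ is negative on this interval and tends to $-\infty$ at $0$.

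For $z\le z_1$, the terms of both sums are then at most $C(1+n)^{N^2}e^{-cn}$. Each fixed term is $O(K^{n(1-N/2)})$, which tends to zero {\it because} $N\ge3$. So $b_1,b_2\to0$ as $K\to\infty$.

Fix $K$ so large that $b_1$ and $b_2$ are small, $z_c<z_1$, and $\rho(z_c-)<r_+/4$. Fix $z<z_c$. By continuity, $b_1$ and $b_2$ stay small for all sufficiently small $m\ge0$. By continuity and convexity of $P$, so does the inequality $\rho(z+)<r_+/4$ persist.

Apply Lemma 2 with $\delta=1/10$. Suppose the sea were nonempty. Apart from an event of vanishing probability, at least $(1-2\delta)V$ cells would then have $n_x>Kr_+$, so that $|X|/2KV>r_+/3$. This has vanishing probability too. Hence the sea is empty, and the cluster ${\cal C}(x)$ of nonempty cells containing $x$ obeys
\be\label{tail}
\limsup_L\Prob(|{\cal C}(x)|>k)\le e^{-k^{1/3}}
\ee
for all sufficiently small $m\ge0$. This proves (ii).

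\subsection{The condensate and the spectrum.}

For kernel (a), $D_X$ is block diagonal over the clusters. Given that ${\cal C}$ is a cluster, the mean of the sum of $g_i$ over its occupied slots is $N^{-1}\partial_m\ln Z_{\cal C}$. Here $Z_{\cal C}$ is the partition function of the cells of $\cal C$, all required to be nonempty.

The function $Z_{\cal C}$ is a polynomial in $m$. We have $Z_{\cal C}(0)>0$, since each cell can hold one pair. We also have $Z_{\cal C}'(0)=0$: each $\det(D+m)$ is either even in $m$ or vanishes at $m=0$, and $N\ge2$. So clusters of size at most $k$ contribute $o(1)$ to $\mu_1$ as $m\to0$, uniformly in $L$.

By H\"older's inequality, (\ref{mom}) and (\ref{tail}), larger clusters contribute at most $z^{1/N}\exp\{-(1-1/N)k^{1/3}\}$ as $L\to\infty$. Send $m\to0$ and then $k\to\infty$. This gives $\limsup_L\mu_1\to0$. Since $\mu_1\le z^{1/N}$, we may integrate over $m$, and $\Sigma=0$. This proves (i).

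For (iii), set $m=0$, so that $W$ is invertible almost surely. In this last step the constants may depend on $K$ and $z$. By Cramer's rule, $|(W^{-1})_{i'i}|$ is the ratio of $|\det W|$ with and without the instanton $i$ and the antiinstanton $i'$ removed. As in (\ref{mecke}),
\be\label{inv}
\big\langle|(W^{-1})_{i'i}|^{2N}\,1_{i,i'\in X}\big\rangle\le z^2 .
\ee
Suppose $|{\cal C}(x)|\le k$ and this cluster has an eigenvalue of modulus at most $\lambda$. Then some entry of $W^{-1}$ between slots within distance $k$ of $x$ has modulus at least $1/(Kk\lambda)$. There are at most $Ck^6$ such entries. A cluster has at most $2K$ eigenvalues per cell, so (\ref{tail}), (\ref{inv}) and Markov's inequality give
\[
\nu(\lambda)\le C\big[e^{-k^{1/3}}+k^6(k\lambda)^{2N}\big].
\]
Taking $k$ to be the integer just above $(2N|\ln\lambda|)^3$ proves (iii). \hfill$\square$

\medskip
A term $|\lambda|$ in the spectral density would give $\nu\sim\lambda^2$. In this medium it is therefore absent throughout the symmetric phase. This rules out the variant of the two-transition scenario of \cite{Sm} in which the slope outlives the condensate.

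\section{The mass plane. Relation to the real World.}

Let us read off the consequences of (\ref{F}), always for $K$ large enough.
\begin{enumerate}
\item For $N=1$ or $2$, $F<0$. With positive masses there is no transition at any fugacity. For $N=1$ this also follows, for all $K$ and $m\ge0$, from the Heilmann--Lieb theorem \cite{HL}, since (\ref{Z}) is then a monomer--dimer partition function.

\item For two massless flavors, $r_0=\max(0,1-1/z)$. By Theorem 2, $\Sigma=0$ for $z<1$, while $\Sigma>0$ at any given $z>1$ once $K$ is large. By (\ref{rholim}), any jump of the density tends to zero as $K\to\infty$.

\item For three equal masses, $F(r)>0$ means $r<1/3$ and $m^2<r(1-3r)^2/(2-3r)$. The transition is of first order for $m<m_c$ and absent for $m>m_c$, where
\[
m_c^2=\frac13\Big(\frac{\sqrt5-1}2\Big)^5,\qquad m_c\approx0.173 .
\]

\item For $2+1$ flavors with $m_u=m_d=0$, we have $F=2r(m_s^{-2}-1)+O(r^2)$. So for $m_s<1$ the transition is of first order, and it remains so for small $m_u,m_d$. For $m_s\ge1$ and any $m_u,m_d>0$, we have $F<2+2r-2/(1-r)<0$, and there is only a crossover.
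\end{enumerate}
This is the light-quark part of the diagram discussed in \cite{Sm}. Its boundary is that of mean field theory, as for the model of \cite{SFO}. What is new is that the behavior on both sides of the boundary is proved in three dimensions at finite $K$, with all fluctuations included.

Several things are not proved. We do not show that the two-flavor transition is continuous at fixed $K$, and we say nothing about the boundary $\max F=0$. We do not exclude a further singularity inside the broken phase.

Above all, the model omits nonzero modes, confinement and correlations between overlaps. The physical instanton liquid also need not have large $K$. Our results therefore do not decide the order of the transition in $QCD$, where present data show no three-flavor first order region \cite{CPS}. They do show that three-dimensional fluctuations cannot remove the first order transition from every local instanton medium. If $QCD$ lacks it, the reason must lie in a small effective $K$ or in dynamics that the model leaves out.

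\end{document}
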